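\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mg}{\mathsf m}
\newcommand{\spl}{\mathsf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\tR}{\widetilde R}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
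\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\let\eps=\epsilon
\let\ga=\gamma
\let\Ga=\Gamma
\let\la=\lambda
\let\La=\Lambda
\let\om=\omega
\let\vhi=\varphi
\let\ze=\zeta

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Block algebras for $\ZZ_\ell$-spetses]{Block algebras for $\ZZ_\ell$-spetses\\ and exotic fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime and $q\equiv1\pmod\ell$ a prime power. To a
$\ZZ_\ell$-spets with Weyl group $W$, Kessar, Malle and Semeraro attach a fusion
system $\cF$ and a principal block, the latter being only a set of labels with
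degrees. We construct an algebra behind these data for $W=G(e,r,n)$ and all~$n$.
This covers infinitely many exotic fusion systems on non-abelian groups.

The algebra is an indecomposable symmetric order whose irreducible characters
are those of the principal block. The degrees of the spets define a symmetrising
form on it, its simple modules are counted by the weights of $\cF$, and the
Ext-algebra of its trivial module is the cohomology ring of $\cF$. It follows
that every simply connected split spets has a block algebra at every very good
odd prime dividing $q-1$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of spetses \cite{Ma95,BMM99} equips certain complex reflection groups
with the character degrees of a finite reductive group, although in general
there is no such group. In \cite{KMS,KMS2,KMS3}, Kessar, Malle and Semeraro carry
this analogy into modular representation theory. Let $\ell$ be an odd prime,
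$\GG=(W,\La)$ a simply connected $\ZZ_\ell$-spets for which $\ell$ is very good,
and $q\equiv1\pmod\ell$ a prime power. The $\ell$-compact group with Weyl group
$W$ gives a saturated fusion system $\cF$ on an $\ell$-group $S$ \cite{BM07}.
From $\cF$ they define a set $\Irr(B_0)$ of characters of a principal block of
$\GG(q)$ and a degree $\ga(1)$ for each $\ga\in\Irr(B_0)$. When $\ell\nmid|W|$
they also define the values of $\ga$ on $S$. Their conjectures predict that these
numbers obey the constraints that hold for a block of a finite group. Behind the
conjectures lies a more basic question: is there an algebra of which $\Irr(B_0)$
is the set of characters?

For rational $W$ there is the principal block of a finite reductive group. If
$\ell\nmid|W|$ then $S$ is abelian, and there is the Yokonuma type algebra of
\cite{KMS2}, which is isomorphic to the group algebra of $S\rtimes W$, in line
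with a theorem of Puig \cite{Pu90}. When $\ell$ divides $|W|$ the Yokonuma
algebra has too few characters. The introduction of \cite{KMS2} raises the
problem of finding a larger algebra whose Schur elements account for all of
$\Irr(B_0)$. The irreducible groups in question that are not rational are the
$G(e,r,n)$ with $n\ge\ell$. Here $S$ is non-abelian, and for $r>2$ the system
$\cF$ is exotic \cite[\S11]{BM07}.

We construct the algebra for the whole series. Let $\cO$ be the ring of integers
of a sufficiently large finite extension $K$ of $\QQ_\ell$, with residue
field~$k$. An \emph{order} is an $\cO$-algebra $A$, free of finite rank, with
$KA$ split semisimple. The set $\Irr(B_0)$, though not its degree function, also
makes sense when $W$ is not spetsial (see \S\ref{ss:B0}).

\begin{thm}\label{t:main}
Let $\ell$ be an odd prime, $q\equiv1\pmod\ell$ a prime power, and
$W=G(e,r,n)$ with $r\mid e\mid\ell-1$ and $e,n\ge2$. Let $\cF$ be the fusion
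system of $(W,q)$. There is an indecomposable symmetric order $\fB=\fB(W,q)$ with
the following properties.
\begin{enumerate}[\rm(a)]
\item There is a bijection $\Irr(B_0)\to\Irr(K\fB)$, $\ga\mapsto\chi_\ga$.
\item If $r\in\{1,e\}$, so that $W$ is spetsial, then
$$\sum_{\ga\in\Irr(B_0)}\Big(\frac{\ga(1)}{|\GG|}\Big)_{x=q}\,\chi_\ga$$
is a symmetrising form on $\fB$.
\item The algebra $k\fB$ has $|\Irr(W)|$ simple modules, and the rows of the
decomposition matrix indexed by unipotent characters form a unitriangular
square matrix.
\item The character corresponding to the trivial character reduces to a simple
module $k_0$, and there is an isomorphism of graded algebras
$$\Ext^*_{k\fB}(k_0,k_0)\cong H^*(\cF,k).$$
\end{enumerate}
\end{thm}

The degrees of a spets are usually not rational integers, so they cannot be
dimensions of modules. For a block of a finite group $G$, however,
$\sum\chi(1)|G|^{-1}\chi$ is a symmetrising form on every Morita equivalent
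order, and (b) is the exact analogue of this. Evaluating the form at a primitive
idempotent shows that $|S|$ divides the degree of every projective character.
This is the assertion of \cite[Conj.~2]{KMS2}, which was formulated only for
$\ell\nmid|W|$. By \cite[Thm~1]{KMS} the number of weights of $\cF$ is
$|\Irr(W)|$, so (c) says that $\fB$ satisfies Alperin's weight conjecture with
respect to $\cF$. Part~(d) ties the module category itself to the fusion system:
$\fB$ has the cohomology that a finite group realising $\cF$ would have.

\begin{cor}\label{c:all}
Let $(W,\La)$ be any simply connected $\ZZ_\ell$-reflection group for which
$\ell>2$ is very good, and let $q\equiv1\pmod\ell$ be a prime power. There is an
indecomposable symmetric order with $|\Irr(W)|$ simple modules which satisfies
{\rm(a)} and {\rm(d)} of Theorem~$\ref{t:main}$. If $W$ is spetsial, its Schur
elements are the numbers $(|\GG|/\ga(1))_{x=q}$ up to units.
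\end{cor}

In \S\ref{s:groups} we check the construction against two known cases. For
$n<\ell$ the order $\fB$ is Morita equivalent to $\cO[S\rtimes W]$, and for $e=1$
it is Morita equivalent to the principal block of $\GL_n(q)$. We do not prove the
corresponding statement for $e=2$ and the other classical groups, although the
unipotent decomposition matrix has the shape found by Gruber and Hiss
\cite{GH97}. We also do not construct a source algebra, so the character values
at non-trivial $\ell$-elements are not recovered from $\fB$. Bad primes and the
case $q\not\equiv1\pmod\ell$ are not treated.

The algebra is a lattice in a convolution algebra on pairs of flags, with the
integrality condition coming from the ring of functions on the Frobenius fixed
points of a symmetric power of a formal disc. It builds on the flag model of the
$q$-Schur algebra \cite{DJ89,BLM90} and on the braiding of Joyal and Street
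\cite{JS95}, and the proof of its basis theorem follows the usual diagram
calculus for $q$-Schur categories \cite{Br24}. The fixed point rings are modelled
on endomorphism rings of Gelfand--Graev modules \cite{He20,LS23}. The closest
earlier constructions that we know are Turner's doubles \cite{Tu09}, the
generalised Schur algebras of \cite{KM18}, and the quantum wreath products and
their Schur algebras in \cite{RS20,LM25}. The proof of (d) is an algebraic
version of a Gysin sequence argument, and its outcome parallels Quillen's
computation \cite{Qu72}. The symmetrising trace conjecture for Hecke algebras,
recently announced in full in \cite{CCPP}, is not used.

Section~\ref{s:back} sets up the fixed point rings and describes $\Irr(B_0)$.
In \S\ref{s:alg} we define $\fB$, find a basis and prove that it is symmetric.
Parts (a)--(c) of Theorem~\ref{t:main} and indecomposability are proved in
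\S\ref{s:chars}, and part~(d) in \S\ref{s:coh}. Section~\ref{s:groups} contains
the comparisons with finite groups and the proof of Corollary~\ref{c:all}.

\section{Background}\label{s:back}

Throughout, $\ell$, $q$ and $r\mid e\mid\ell-1$ are as above, but we allow $e=1$
and any $n$. We write $\fm$ for the maximal ideal of $\cO$, fix a primitive $e$th
root of unity $\ze\in\ZZ_\ell$, and put $Q:=q^e$. In a complete local
$\cO$-algebra, the square root of an element congruent to $1$ modulo the maximal
ideal is the one congruent to $1$.

\subsection{Symmetric orders}\label{ss:sym}
We regard central elements of $KA$ as functions on $\Irr(KA)$. A central element
of $A$ is a unit if its values are units. If $\tau=\sum\chi/c_\chi$ is a
symmetrising form on $A$, with Schur elements $c_\chi$, then so is
$\sum z(\chi)\chi/c_\chi$ for every $z\in Z(A)^\times$.

Let a cyclic $\ell'$-group $\Sigma$ act on $A$. By Clifford theory the irreducible
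characters of $A\rtimes\Sigma$ are indexed by the orbits of pairs consisting of
$\chi\in\Irr(KA)$ and a character of its stabiliser $\Sigma_\chi$. The same holds
for simple modules over $k$. If $\tau$ is $\Sigma$-invariant, then
$\sum a_gg\mapsto\tau(a_1)$ is a symmetrising form on $A\rtimes\Sigma$ with Schur
elements $|\Sigma_\chi|c_\chi$.

\subsection{Divisors and fixed point rings}
The group $\ZZ_\ell^\times$ acts on $\cO[[t-1]]$ by $t\mapsto t^c$. The series
$\xi:=e^{-1}\sum_{i=0}^{e-1}\ze^{-i}(t^{\ze^i}-1)$ is a coordinate which is
multiplied by $\ze$ under $t\mapsto t^\ze$. Put $y:=\xi^e$ and define
$\phi\in\cO[[y]]$ by $y(t^q)=\phi(y(t))$. We view $\phi$ as a permutation of the
open unit disc in $\overline K$.

If $t^{q^d}=t^{\ze^i}$ with $d\ge1$, then $t$ is a root of unity of $\ell$-power
order, and $\ze^i=1$ unless $t=1$. So the periodic points of $\phi$ are the values
of $y$ at these roots of unity, and the finite orbits have $\ell$-power length.
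Let $\Omega$ be the set of finite orbits other than $\{0\}$. For $\om\in\Omega$ of
length $d_\om$ put $q_\om:=q^{d_\om}$, and put $d_0:=1$, $q_0:=Q$. In all cases
$q_\om=\prod_{y\in\om}\phi'(y)$ by the chain rule.

A \emph{divisor} of degree $m$ is a $\phi$-stable multiset of $m$ points of the
disc, written $\Delta=\sum m_\om\om$ with $\om\in\Omega\cup\{0\}$. Let $\cD_m$ be
the finite set of these, and $\cD_m^\circ$ the subset on which $m_0=0$. Put
$$c(\Delta):=\prod_\om\prod_{j=1}^{m_\om}(q_\om^j-1),\qquad
\eta(\Delta):=\prod_\om q_\om^{m_\om},\qquad
h(\Delta,\Delta'):=\prod_\om q_\om^{m_\om m'_\om}.$$
Let $E_m$ be the ring of functions on $\cD_m$ given by symmetric power series in
$\cO[[y_1,\dots,y_m]]$. Let $N\in E_m$ be the function $y_1\cdots y_m$. For a
function $f$ on $\cD_{m+m'}$ put $(\res f)(\Delta,\Delta'):=f(\Delta+\Delta')$.

\begin{lem}\label{l:E}
The following hold.
\begin{enumerate}[\rm(a)]
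\item $E_m$ is a local order with $KE_m=K^{\cD_m}$, and it is self-dual for the form
$\langle f,g\rangle:=\sum_\Delta f(\Delta)g(\Delta)/c(\Delta)$.
\item The map $f\mapsto f(\,\cdot+0)$ induces $E_m/NE_m\cong E_{m-1}$. So $NE_m$
consists of all elements of $E_m$ supported on $\cD_m^\circ$.
\item We have $\res E_{m+m'}\subseteq E_m\otimes E_{m'}$. The functions $\eta$
and $h$, and their square roots, are units of $E_m$ and $E_m\otimes E_{m'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1,\dots,e_m$ be the elementary symmetric polynomials and
$$\widetilde E_m:=\cO[[e_1,\dots,e_m]]/(\phi^*e_j-e_j\mid1\le j\le m).$$
Modulo a prime ideal of $\cO[[y_1,\dots,y_m]]$ containing these relations, $\phi$
permutes the $y_i$. So each $y_i$ is a zero of $\phi^{m!}(y)-y$, where the power
denotes iteration, and this series is non-zero modulo $\fm$. By Weierstrass
preparation $\widetilde E_m$ is finite over $\cO$. It is therefore an $\cO$-free
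complete intersection, and its geometric points are the elements of $\cD_m$.

Near $\Delta$ the symmetric power of the disc is the product, over the points $y$
of each orbit $\om$, of the $m_\om$th symmetric power of a formal neighbourhood of
$y$. The map $\phi$ permutes the $d_\om$ factors belonging to $\om$ cyclically,
and $\phi^{d_\om}$ has eigenvalues $q_\om,\dots,q_\om^{m_\om}$ on the tangent
space of each. As $d_\om$ is odd, the Jacobian $J$ of the relations has value
$c(\Delta)\ne0$ at $\Delta$. Hence $\widetilde E_m$ is reduced and equals $E_m$.
By a theorem of Tate \cite[\S2]{dSRS}, the dual of a finite free complete
intersection is free of rank one, on a generator $\la$ such that $\la(Jf)$ is the
trace of $f$. This proves~(a). Setting $y_m=0$ in the presentation gives~(b).

The first claim of (c) is clear. We have $\eta=\prod_i\phi'(y_i)$, and $h$ is
given by the series $\prod_{i,j}(\phi(y_i)-\phi(y'_j))/(y_i-y'_j)$. Indeed, on a
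pair of divisors the factors with $y_i\ne y'_j$ cancel because $\phi$ permutes the
pairs of points, and the others contribute $\phi'(y_i)$. The constant terms of
both series are powers of $Q\equiv1\pmod\ell$.
\end{proof}

\subsection{The principal block}\label{ss:B0}
Let $W=G(e,r,n)$, let $BX$ be the classifying space of the corresponding
$\ell$-compact group, and let $BX(q)$ be the homotopy fixed points of $\psi^q$.
This is the classifying space of $\cF$. Following \cite[Def.~6.7]{KMS},
$\Irr(B_0)$ is the set of pairs $\ga$ consisting of an $\cF$-class of elements
$s\in S$ and a principal series character of $C_\GG(s)$, that is, an irreducible
character of its relative Weyl group. The unipotent characters are those with
$s=1$. In the spetsial case $\ga(1)$ is $|\GG:C_\GG(s)|_{x'}$ times the degree of
that principal series character.

The $\cF$-classes of elements correspond to the $W$-orbits on the discrete torus
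$(\ZZ/\ell^\infty)^n$ which are stable under multiplication by $q$. Indeed, they
index the components of the space of maps from $B\ZZ/\ell^a$ to $BX(q)$ for large
$a$ \cite[\S4]{BLO03}. The space of maps to $BX$ has one component for each
$W$-orbit. These components are simply connected by \cite[Thm~2]{KMS}, so each
$\psi^q$-stable one has connected homotopy fixed points.

For $r=1$ the stable orbits are the divisors of degree $n$. For general $r$, a
divisor gives one $W$-orbit if $m_0>0$ and $r$ orbits if $m_0=0$. Each of these is
stable, since $q$ acts with $\ell$-power order and commutes with the transitive
action of $G(e,1,n)/W$. By the description of stabilisers in the proof of
\cite[Prop.~2.3]{KMS}, the centraliser has type
$G(e,r,m_0)(q)\times\prod_{\om\in\Omega}\GL_{m_\om}(q_\om)$. So $\ga$ is given by
a class, a character $\vhi\in\Irr(G(e,r,m_0))$ and partitions
$\la_\om\vdash m_\om$. In the spetsial case
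\begin{equation}\label{e:deg}
\Big(\frac{|\GG|_{x'}}{\ga(1)}\Big)_{x=q}
=(q-1)^{m_0}s_\vhi\prod_{\om\in\Omega}(q_\om-1)^{m_\om}s_{\la_\om}(q_\om),
\end{equation}
where $s_\vhi$ and $s_\la(v)$ are Schur elements of the spetsial Hecke algebra and
of the Iwahori--Hecke algebra of type $A$.

Write $s_\bl(v;u)$ for the Schur element of the Ariki--Koike algebra with
parameters $v$ and $u=(u_0,\dots,u_{e-1})$ at an $e$-multipartition $\bl$. For
$r=1$ we have $s_\vhi=s_\bl(q;q,\ze,\dots,\ze^{e-1})$. For $r=e$, if $\vhi$ lies
below $\bl$ and $\bl$ has stabiliser of order $f$ under cyclic shifts, then
$s_\vhi=\frac fe\,s_\bl(q;1,\ze,\dots,\ze^{e-1})$; see \cite{Ma95}. This includes
$m_0=0$, where $f=e$ and $s_\vhi=1$.

Fix $L\ge n$ and let $b_{ia}:=\la_{i,a}+L-a$, for $1\le a\le L$, be the
$\beta$-numbers of the $i$th component of $\bl$. The formula of Geck, Iancu and
Malle \cite{GIM00}, as restated in \cite[\S2]{CJ12}, reads
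\begin{equation}\label{e:GIM}
(v-1)^{|\bl|}s_\bl(v;u)=C_L\,\Big((-1)^{e-1}\prod_ju_j\Big)^{-|\bl|}\,
\frac{\prod_{i,a}\prod_{p=1}^{b_{ia}}\prod_j(v^pu_i-u_j)}
{\prod_{(i,a)<(j,a')}(v^{b_{ia}}u_i-v^{b_{ja'}}u_j)},
\end{equation}
where pairs are ordered lexicographically and $C_L$ does not depend on $\bl$ or
$|\bl|$. The case $e=1$, $u_0=1$ gives $s_\la(v)$. Let $\bl'$ be obtained by
conjugating each component, and let $\ct(\la)$ be the sum of the contents of
$\la$. Rescaling the type $A$ generators by $-v^{-1}$, and the hook formula, give
\begin{equation}\label{e:conj}
s_{\bl'}(v;u)=s_\bl(v^{-1};u),\qquad s_{\la'}(v)=v^{-\ct(\la)}s_\la(v).
\end{equation}

Finally let $C$ be cyclic of order $(q-1)_\ell$ and $T:=C^n$. We use the following
result of Broto and M\o ller \cite[\S\S8--9]{BM07}. Restriction embeds
$H^*(\cF,k)$ in $H^*(T,k)^W$, and the Poincar\'e series of $H^*(\cF,k)$ is
\begin{equation}\label{e:BM}
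\prod_d\frac{1+t^{2d-1}}{1-t^{2d}},\qquad d=e,2e,\dots,(n-1)e,\ ne/r.
\end{equation}

\section{The algebra}\label{s:alg}

\subsection{Coloured flags}
We replace the point $0$ by $e$ copies: let
$\hO:=\Omega\sqcup\{0_0,\dots,0_{e-1}\}$, with $d_{0_i}:=1$ and $q_{0_i}:=Q$. Let
$\cV$ be the semisimple category of families $V=(V_\om)_{\om\in\hO}$, almost all
zero, of finite-dimensional vector spaces $V_\om$ over $\FF_{q_\om}$. Put
$$\deg V:=\sum_\om d_\om\dim V_\om,\qquad
c(V):=\prod_\om\prod_{j=1}^{\dim V_\om}(q_\om^j-1).$$
We say that $V$ has \emph{colour} $i\in\{0,\dots,e-1\}$ if $V_{0_j}=0$ for
$j\ne i$. Colours are added modulo $e$. The objects of degree $m$ and colour $i$
are classified by $\cD_m$, and those having two different colours by
$\cD_m^\circ$. If $U$ and $U'$ have a common colour, then
$|\Hom(U,U')|=h(U,U')$.

Let $\cC$ be the category of functors from the groupoid of isomorphisms of $\cV$
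to finite-dimensional $K$-vector spaces. As in \cite{JS95}, it has the tensor
product
$$(M\otimes M')(V):=\bigoplus_{U\le V}M(U)\otimes M'(V/U).$$
Define $\tR:M\otimes M'\to M'\otimes M$ by mapping the summand $U$ to the summands
$U'$, for all complements $U'$ of $U$, through $U'\cong V/U$ and $U\cong V/U'$.
This is natural in $M$ and $M'$. It satisfies the hexagon identities, because a
complement to a two-step filtration, or in one, is chosen uniquely in two steps.
The \emph{crossing} $R$ is obtained from $\tR$ by multiplying the summand $U$ by
$|\Hom(V/U,U)|^{-1/2}$. This factor is bimultiplicative, so $R$ is also natural
and satisfies the hexagon identities, and hence the braid relations.

Let $\Ga_{m,i}(V)$ be $K$ if $V$ has degree $m$ and colour $i$, and zero
otherwise. A \emph{coloured composition} $\mu$ of $n$ is a sequence of
\emph{steps} $(\mu_l,i_l)$ with $\mu_l\ge1$ and $\sum\mu_l=n$. We put
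$\Ga_\mu:=\bigotimes_l\Ga_{\mu_l,i_l}$. Then $\Ga_\mu(V)$ has as a basis the
\emph{flags of type $\mu$} in $V$, that is, the flags whose $l$th subquotient has
degree $\mu_l$ and colour $i_l$. Steps of degree $0$ are erased when they occur. A
step of degree $1$ is \emph{thin}, and $\mu$ is thin if all its steps are.

We use three further kinds of morphisms. The \emph{merge}
$\mg:\Ga_{m,i}\otimes\Ga_{m',i}\to\Ga_{m+m',i}$ sends every flag to $1$. The
\emph{split} $\spl$ in the other direction sends $1$ to the sum of all flags.
Both are associative. A morphism $\Ga_{m,i}\to\Ga_{m,j}$ is a function on $\cD_m$
if $i=j$, and on $\cD_m^\circ$ otherwise. It is called a \emph{decoration} if it
lies in
$$E_m^{ij}:=\begin{cases}E_m&\text{if }i=j,\\
E_m|_{\cD_m^\circ}&\text{if }i<j,\\ NE_m&\text{if }i>j.\end{cases}$$
Decorations are closed under composition, and
$\res E^{ij}_{m+m'}\subseteq E^{ij}_m\otimes E^{ij}_{m'}$. By
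Lemma~\ref{l:E}(a),(b), the pairing $\langle\,,\rangle$ between $E_m^{ij}$ and
$E_m^{ji}$ is perfect.

\begin{defn}
Consider the $\cO$-linear monoidal subcategory of $\cC$ generated by merges,
splits, crossings and decorations. Let $\fB(\mu,\nu)$ be its module of morphisms
$\Ga_\mu\to\Ga_\nu$, and put $\fB_n:=\bigoplus_{\mu,\nu}\fB(\mu,\nu)$, summed over
the coloured compositions of $n$. The identity of $\Ga_\mu$ is written $\eps_\mu$.
\end{defn}

\subsection{The basis theorem}
Let $\mu=(\mu_p,i_p)_p$ and $\nu=(\nu_l,j_l)_l$. Let $A=(a_{pl})$ be a matrix of
non-negative integers with row sums $\mu_p$ and column sums $\nu_l$, and put
$E_A:=\bigotimes_{p,l}E^{i_pj_l}_{a_{pl}}$. For $f\in KE_A$ define
$b_{A,f}:\Ga_\mu\to\Ga_\nu$ as follows. Split step $p$ into strands
$a_{p1},a_{p2},\dots$ and apply $f$. Then pass from the row order to the column
order by a reduced product of crossings, and merge each column. The strands $(p,l)$
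and $(p',l')$ with $p<p'$ cross exactly when $l>l'$. We call $b_{A,f}$
\emph{standard} if $f\in E_A$.

For flags $F,F'$ of types $\mu,\nu$ in $V$ put
$$V_{pl}:=(F_p\cap F'_l)/(F_{p-1}\cap F'_l+F_p\cap F'_{l-1}),\qquad
H(F,F'):=\prod_{p<p',\ l>l'}|\Hom(V_{p'l'},V_{pl})|.$$
The object $V_{pl}$ has both colours $i_p$ and $j_l$.

\begin{lem}\label{l:kernel}
The coefficient of $F'$ in $b_{A,f}(F)$ is $f((V_{pl}))\,H(F,F')^{-1/2}$ if
$\deg V_{pl}=a_{pl}$ for all $p,l$, and zero otherwise. The maps
$f\mapsto b_{A,f}$ give an isomorphism
$\bigoplus_AKE_A\cong\Hom_\cC(\Ga_\mu,\Ga_\nu)$.
\end{lem}

\begin{proof}
This is the Bruhat decomposition. The refinement of $F$ by $F'$ and that of $F'$
by $F$ have subquotients $V_{pl}$, in row order and in column order. Along a
reduced word they are joined by a unique chain of flags in which each move
replaces a subquotient by a complement, and every chain contributing to $b_{A,f}$
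arises in this way. Moreover the $\Aut(V)$-orbit of $(F,F')$ is determined by the
isomorphism types of the $V_{pl}$, and all types with the right colours occur.
\end{proof}

\begin{lem}\label{l:rel}
The following relations hold.
\begin{enumerate}[\rm(a)]
\item $f\mg=\mg\res(f)$ and $\spl f=\res(f)\spl$ for every decoration $f$.
\item $\mg R=\mg\,h^{1/2}$ and $R\,\spl=h^{1/2}\spl$.
\item $\mg(f\otimes g)\spl\in E^{ij}_{m+m'}$ for $f\in E_m^{ij}$ and
$g\in E_{m'}^{ij}$.
\item An iterated merge followed by an iterated split is a sum of standard
elements.
\item On $\Ga_{m,i}\otimes\Ga_{m',j}$ we have
$R^2=\sum_{a=0}^{\min(m,m')}b_{A_a,f_a}$, with all terms standard. Here
$A_a=\left(\begin{smallmatrix}m-a&a\\a&m'-a\end{smallmatrix}\right)$, and
$f_a$ is the function $\delta_{Z,Z'}\,c(Z)\eta(Z)^{-1/2}$ of the two off-diagonal
entries $Z,Z'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate, and (b) holds because $U$ has $|\Hom(V/U,U)|$ complements.

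The function in (c) is $(f*g)(V)=\sum_{U\le V}f(U)g(V/U)$. The number of
subobjects of $U\oplus U'$ isomorphic to $U$ is $c(U\oplus U')/c(U)c(U')$. So for
$i=j$ we get $\langle f*g,f'\rangle=\langle f\otimes g,\res f'\rangle\in\cO$ for
all $f'\in E_{m+m'}$, and $f*g\in E_{m+m'}$ by self-duality. The case $i<j$
follows by restriction. The case $i>j$ follows from Lemma~\ref{l:E}(b), since
$f*g$ is supported on $\cD^\circ_{m+m'}$ if $f$ and $g$ are supported away
from~$0$.

The composite in (d) has all matrix coefficients equal to $1$. Only one colour
occurs, so by Lemma~\ref{l:kernel} it is $\sum_Ab_{A,f_A}$, where $f_A$ is a
product of functions $h^{1/2}$.

For (e), let $U,U'\le V$ be two flags, and put $Z:=U/(U\cap U')$ and
$Z':=U'/(U\cap U')$. A complement of $U$ determines a complement of $Z$ in
$Z\oplus Z'$, that is, the graph of a map $Z'\to Z$. All maps occur equally often,
and the complement is also a complement of $U'$ exactly when the map is bijective.
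So the coefficient of $U'$ in $R^2(U)$ is $|\Iso(Z',Z)|/|\Hom(Z',Z)|$. Since
$|\Aut Z|\,|\End Z|^{-1/2}=c(Z)\eta(Z)^{-1/2}$, Lemma~\ref{l:kernel} gives the
formula. Finally $\delta_{Z,Z'}c(Z)$ is the canonical element of the perfect
pairing between $E_a^{ij}$ and $E_a^{ji}$, so it lies in
$E_a^{ij}\otimes E_a^{ji}$.
\end{proof}

Put $\Ga:=\bigoplus_\mu\Ga_\mu$, summed over the coloured compositions of $n$.

\begin{thm}\label{t:basis}
We have $\fB(\mu,\nu)=\bigoplus_A\{b_{A,f}\mid f\in E_A\}$. The algebra $\fB_n$ is
an order in $\prod_V\End_{\Aut(V)}(\Ga(V))$, where $V$ runs over the isomorphism
classes of degree $n$, and
$$\tau(b):=\sum_V\frac{\tr(b,\Ga(V))}{c(V)}$$
is a symmetrising form on it.
\end{thm}

\begin{proof}
Call a morphism a \emph{diagram} if it first splits the steps into strands, then
applies a tensor product of decorations, then a word $\pi$ in crossings of
adjacent strands, and then merges. Merges, splits and decorations slide through
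crossings by naturality. So by Lemma~\ref{l:rel}(a),(d) the span of the diagrams is
closed under composition, and it equals $\fB(\mu,\nu)$. The \emph{weight} of a
diagram is the sum, over its crossings, of the product of the two degrees
involved. Braid relations and sliding do not change it. We show by induction on the
weight that a diagram is a combination of standard elements.

If $\pi$ is not reduced, braid relations make it contain a factor $R^2$ on strands
of degrees $m,m'$. Apply Lemma~\ref{l:rel}(e), and slide the new merges to the end
and the new splits and decorations to the beginning. The contribution $2mm'$ to the
weight is replaced by $a^2\le mm'$, so induction applies.

Suppose $\pi$ is reduced and two strands entering the same merge cross. Then two
adjacent ones do, and we can write $\pi$ so that this crossing comes last.
Lemma~\ref{l:rel}(b) removes it and lowers the weight. The same applies to strands
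leaving the same split.

In the remaining case, the strands joining a given split to a given merge are
adjacent and parallel throughout. By naturality and Lemma~\ref{l:rel}(c) they
combine into one decorated strand, and the result is standard. The sum is direct
and spans $\Hom_\cC(\Ga_\mu,\Ga_\nu)$ by Lemma~\ref{l:kernel}.

Clearly $\tau$ is a trace. By Lemma~\ref{l:kernel}, $\tau(b_{A',f'}b_{A,f})=0$
unless $A'$ is the transpose of $A$. In that case fix the types of the $V_{pl}$,
and put $V_p:=\bigoplus_lV_{pl}$ and $V:=\bigoplus_pV_p$. There are
$c(V)/\prod_pc(V_p)$ flags $F$ with subquotients $V_p$. For each, $F'$ is obtained
by choosing a refinement and then one complement at each crossing, which can be
done in $H(F,F')\prod_pc(V_p)/\prod_{p,l}c(V_{pl})$ ways. Therefore
$$\tau(b_{A',f'}b_{A,f})=\sum_{(V_{pl})}
\frac{f((V_{pl}))\,f'((V_{pl}))}{\prod_{p,l}c(V_{pl})}.$$
This is a tensor product of perfect pairings.
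\end{proof}

\subsection{Rotating the colours}
Let $N^\circ(\Delta)$ be the product of the non-zero points of $\Delta$, with
multiplicities. Relabel each $0_i$ as $0_{i+1}$, and then conjugate by the
automorphism of $\Ga$ which acts as $N^\circ$ on every step of colour $0$. This
defines an automorphism $\sigma$ of $K\fB_n$. As $N^\circ$ is multiplicative,
$\sigma$ takes merges, splits and crossings to morphisms of the same kind. It maps
$E_m^{ij}$ onto $E_m^{i+1,j+1}$, so it preserves $\fB_n$. The power $\sigma^e$ is
conjugation by an element which is scalar on each $\Ga(V)$, so $\sigma^e=1$.

\begin{defn}
For $W=G(e,r,n)$ we put $\fB(W,q):=\fB_n\rtimes\langle\sigma^{e/r}\rangle$.
\end{defn}

The form $\tau$ is $\sigma$-invariant, so $\fB(W,q)$ is a symmetric order by
\S\ref{ss:sym}.

\begin{exmp}\label{ex:one}
We have $\cO C=\cO[[\xi]]/(\xi(t^q)-\xi(t))$. Its $\langle\ze\rangle$-eigenspaces
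are $E_1$ and $\xi^aE_1\cong E_1|_{\cD_1^\circ}$ for $0<a<e$. Identify the
idempotents of $\fB_1$ with those of $\cO\langle\ze\rangle$, and for $i\ne j$
identify the generator $1$ or $N$ of $E_1^{ij}$ with $\xi^a$, where $0<a<e$ and
$a\equiv j-i$. This gives $\fB_1\cong\cO[C\rtimes\langle\ze\rangle]$. Here $\sigma$
fixes $\cO C$ and shifts the idempotents, so it is the twist by a faithful linear
character of $\langle\ze\rangle$.
\end{exmp}

Let $\eps$ be the sum of the $\eps_\mu$ with $\mu$ thin, and put
$A_n:=\fB_1^{\otimes n}=\cO[T\rtimes\langle\ze\rangle^n]$. By
Theorem~\ref{t:basis} and naturality,
\begin{equation}\label{e:thin}
\eps\fB_n\eps=\bigoplus_{w\in\fS_n}R_wA_n,\qquad R_wa=w(a)R_w\quad(a\in A_n),
\end{equation}
where $R_w$ is the product of crossings along a reduced word for $w$.

\section{Characters and simple modules}\label{s:chars}

\subsection{Ordinary characters}
The module $\Ga(V)$ for $\Aut(V)=\prod_\om\GL(V_\om)$ is a sum of permutation
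modules on flags, and the module on complete flags is among them. So its
constituents are the unipotent characters $\bigotimes_\om\rho_{\la_\om}$, where
$\rho_{(m)}$ is trivial. Hence $\Irr(K\fB_n)$ consists of characters $\chi_\bl$
indexed by the families of partitions $\bl=(\la_\om)_{\om\in\hO}$ with
$\sum d_\om|\la_\om|=n$. The Schur element of $\chi_\bl$ with respect to $\tau$ is
$$c_\bl=\frac{c(V)}{\prod_\om\rho_{\la_\om}(1)}
=\prod_{\om\in\hO}(q_\om-1)^{|\la_\om|}s_{\la_\om}(q_\om).$$
Let $\bl_0:=(\la_{0_0},\dots,\la_{0_{e-1}})$. The automorphism $\sigma$ shifts
$\bl_0$ cyclically and fixes the other components.

\begin{proof}[Proof of Theorem~$\ref{t:main}${\rm(a)}]
Fix the partitions $\la_\om$ for $\om\in\Omega$, and let $m_0=|\bl_0|$. If $m_0>0$,
then \S\ref{ss:sym} indexes the corresponding characters of $\fB$ exactly as the
characters of $G(e,r,m_0)$ are indexed by Clifford theory. If $m_0=0$ there are $r$
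of them, one for each of the $r$ classes in \S\ref{ss:B0}. We match the characters
above $\chi_\bl$ with the elements of $\Irr(B_0)$ labelled by the \emph{conjugate}
family $\bl'$.
\end{proof}

\subsection{The degrees of the spets}
To pass from $c_\bl$ to \eqref{e:deg} we need some central elements.

\begin{lem}\label{l:centre}
The centre of $\fB_n$ contains the following functions of $\bl$:
\begin{enumerate}[\rm(a)]
\item $\theta(\bl):=\prod_{\om\in\hO}q_\om^{\ct(\la_\om)}$;
\item every power series over $\cO$ in the $Q^{b_{ia}}-1$ which is symmetric in $a$
for each $i$, where the $b_{ia}$ are the $\beta$-numbers of $\bl_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\Ga_\mu(V)$ is a direct sum of tensor products, over $\om\in\hO$, of
permutation modules on partial flags in $V_\om$. Crossings act factor by factor.
By splitting, each factor embeds in the module on complete flags of $V_\om$, where
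the $\tR_j$ generate the Iwahori--Hecke algebra with parameter $q_\om$. On the
image we have $\tR_j=q_\om$ whenever $j$ and $j+1$ lie in the same step. The
Jucys--Murphy elements $X_1=1$, $X_{j+1}=R_jX_jR_j$ commute. A symmetric function
of them acts on the $\rho_\la$-component by its value at the $q_\om^{c}$, where $c$
runs over the contents of $\la$.

(a) On each factor $\theta$ is $\prod_jX_j$, the full twist. So on $\Ga_\mu$ it is
the full twist of the steps, which is a product of crossings, times the full twist
inside each step. The latter is the decoration
$\prod_\om q_\om^{m_\om(m_\om-1)/2}=(h(\Delta,\Delta)/\eta(\Delta))^{1/2}$.

(b) Fix a colour $i$ and let $t$ be an indeterminate. Let $\delta$ be the function
on $\cD_1$ with value $1-Q$ at $0$ and zero elsewhere; it lies in $E_1$ by
self-duality. Consider a step of $\mu$ of colour $i$. Split a thin strand off its
left side, and let $X$ be the product of crossings which takes this strand to the
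far left and back. With $g(X):=tX/(1-tX)$ put
$$Z:=1+\mg\,\delta\,g(X)\,\spl\in\fB(\mu,\mu)[[t]],$$
where $\delta$ is placed on the thin strand. This acts only on the factor belonging
to $0_i$. If the step occupies positions $a+1,\dots,a+b$ of a complete flag in
$V_{0_i}$, then
$$Z=1+(1-Q)\sum_{j=a+1}^{a+b}\tR_{j-1}\cdots\tR_{a+1}\,g(X_{a+1}).$$
For a vector $v$ with $\tR_jv=Qv$, the Bernstein relation gives
\begin{align*}
\tR_j\,g(X_j)\,v&=\Big(Qg(X_{j+1})+(Q-1)X_{j+1}
\frac{g(X_j)-g(X_{j+1})}{X_{j+1}-X_j}\Big)v\\
&=g(X_{j+1})\frac{1-tQX_j}{1-tX_j}\,v.
\end{align*}
Now $\tR_j$ commutes with $X_p$ for $p<j$, and
$1+(1-Q)g(X)=(1-tQX)/(1-tX)$. So the sum telescopes to
$Z=\prod_{j=a+1}^{a+b}(1-tQX_j)/(1-tX_j)$. (This is the operator form of a
familiar identity for Hall--Littlewood functions \cite[III.2]{Mac}.)

The product of the $Z$ over all steps of colour $i$ is therefore the action on
$\Ga_\mu$ of the central element with value
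$$\prod_c\frac{1-tQ^{c+1}}{1-tQ^c}
=\prod_{a=1}^L\frac{1-tQ^{b_{ia}+1-L}}{1-tQ^{1-a}},$$
where $c$ runs over the contents of $\la_{0_i}$. Hence the elementary symmetric
polynomials in $Q^{b_{i1}}-1,\dots,Q^{b_{iL}}-1$ lie in $Z(\fB_n)$. All their
values lie in $\fm$, so power series in them converge in $Z(\fB_n)$.
\end{proof}

\begin{thm}\label{t:form}
Let $u_j=\ze^jq^{a_j}$ with $a_0,\dots,a_{e-1}\in\ZZ$, and put
$$d_\bl:=(q-1)^{|\bl_0|}s_{\bl_0}(q;u)
\prod_{\om\in\Omega}(q_\om-1)^{|\la_\om|}s_{\la_\om}(q_\om).$$
Then $\sum_\bl\chi_\bl/d_{\bl'}$ is a symmetrising form on $\fB_n$.
\end{thm}

\begin{proof}
By \eqref{e:conj}, $c_\bl/c_{\bl'}=\theta(\bl)$, which is a central unit. So it
suffices to show that $\Psi(\bl):=d_{\bl'}/c_{\bl'}$ is a central unit. Put
$v:=q^{-1}$ and $z_{ia}:=v^{b_{ia}}$. By \eqref{e:conj},
$$\Psi(\bl)=q^{(1-e)|\bl_0|}\,
\frac{(v-1)^{|\bl_0|}s_{\bl_0}(v;u)}
{\prod_i(v^e-1)^{|\la_{0_i}|}s_{\la_{0_i}}(v^e)}.$$
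Apply \eqref{e:GIM} to the numerator and the denominator. We have
$(-1)^{e-1}\prod u_j=q^{\sum a_j}$ and $v^{pe}-1=\prod_j(v^p\ze^i-\ze^j)$, and
$v^{|\bl_0|}$ is a constant multiple of $\prod z_{ia}$. So $\Psi$ is a constant
times an integer power of $\prod z_{ia}$ times
$$\prod_{i,a,j}\ \prod_{p=1}^{b_{ia}}\frac{v^pu_i-u_j}{v^p\ze^i-\ze^j}\ \cdot\
\prod_i\prod_{a<a'}\frac{z_{ia}^e-z_{ia'}^e}{z_{ia}-z_{ia'}}\ \cdot\
\prod_{i<j}\prod_{a,a'}(z_{ia}u_i-z_{ja'}u_j)^{-1}.$$
The second and third products are units in $\cO[[z_{ia}-1]]$, because $e$ and
$\ze^i-\ze^j$ for $i\ne j$ are units in $\cO$. In the first, the product over $p$
is $z_{ia}^{-a_i}$ if $j=i$. If $j\ne i$ it equals
$$z_{ia}^{-a_j}\prod_{p=1}^{b_{ia}}
\frac{v^{p+a_j-a_i}\ze^i-\ze^j}{v^p\ze^i-\ze^j},$$
which telescopes. Apart from $z_{ia}^{-a_j}$, what remains is a constant unit
times $|a_j-a_i|$ factors of the form $(v^cz_{ia}\ze^i-\ze^j)^{\pm1}$, with $c$
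independent of $b_{ia}$. These are again units in $\cO[[z_{ia}-1]]$. The overall
constant is a unit, since the expression takes the value $1$ at the empty
multipartition.

Finally $z_{ia}=(Q^{b_{ia}})^{-1/e}$ is a power series over $\ZZ_\ell$ in
$Q^{b_{ia}}-1$. So $\Psi$ lies in $Z(\fB_n)$ by Lemma~\ref{l:centre}(b), and its
values are units.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:main}${\rm(b)}]
The numbers $|\GG|$ and $|\GG|_{x'}$ differ at $x=q$ by a power of~$q$. For $r=1$,
take $u=(q,\ze,\dots,\ze^{e-1})$ in Theorem~\ref{t:form} and compare with
\eqref{e:deg}. For $r=e$ take $u=(1,\ze,\dots,\ze^{e-1})$. Then $d_\bl$ is
invariant under cyclic shifts, so the form is $\sigma$-invariant. By
\S\ref{ss:sym}, $e$ times its extension to $\fB$ is a symmetrising form with Schur
elements $\frac fe\,d_{\bl'}$, where $f$ is the order of the stabiliser of $\bl_0$.
These are the numbers \eqref{e:deg}.
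\end{proof}

\subsection{Simple modules}
Let $\overline\fB_n$ be the image of $\fB_n$ in the factors indexed by those $V$
with $V_\om=0$ for all $\om\in\Omega$. Evaluation at the divisor $m\cdot0$ maps
$E_m$ onto $\cO$. So by Lemma~\ref{l:kernel}, $\overline\fB_n$ consists of all
$\cO$-valued invariant functions on pairs of coloured flags in these $V$. By the
flag description of $q$-Schur algebras \cite{BLM90} it is Morita equivalent to
$$\prod_{n_0+\dots+n_{e-1}=n}\ \bigotimes_iS_Q(n_i,n_i).$$
Thus $\overline\fB_n$ has one simple module for each $e$-multipartition of $n$, and
its decomposition matrix is unitriangular for the componentwise dominance order
\cite{DJ89}.

\begin{prop}\label{p:simple}
Every simple $k\fB_n$-module is a module for $\overline\fB_n$.
\end{prop}

\begin{proof}
We show that there are at most as many simple modules as $e$-multipartitions
of~$n$. For a simple module $M$ let $p$ be the largest number of steps of a $\mu$
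with $\eps_\mu M\ne0$. Let $Y_p$ be the algebra of morphisms between objects with
$p$ steps, modulo those factoring through objects with more steps. Then $M$ is
determined by the simple $Y_p$-module formed by the $\eps_\mu M$ with $\mu$ having
$p$ steps.

By Theorem~\ref{t:basis}, $Y_p$ is spanned by the $R_wa$, where $w\in\fS_p$ and $a$
lies in the algebra $D$ of decorations on objects with $p$ steps. As $E_m$ is local
and $E_m^{ji}E_m^{ij}\subseteq NE_m$ for $i\ne j$, we have
$D/\rad D=\bigoplus_\mu k\eps_\mu$. Crossings normalise $D$, so $\rad D$ generates
an ideal inside $\rad Y_p$. Modulo this ideal $R^2=1$. Indeed, in
Lemma~\ref{l:rel}(e) a term with $a>0$ has more than two strands unless $a=m=m'$,
and then $f_a\in\rad D$. So the simple $Y_p$-modules are simple modules for the
groupoid given by $\fS_p$ acting on the coloured compositions with $p$ steps.

If $m$ is not a power of $\ell$, some $\binom ma$ with $0<a<m$ is prime to $\ell$.
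The corresponding element $\mg\,\spl\in E_m$ takes a Gaussian binomial congruent to
$\binom ma$ as its value at $m\cdot0$, so it is a unit. Hence $\eps_\mu=0$ in $Y_p$
unless all $\mu_l$ are powers of $\ell$. If $\mu$ has $p_{ia}$ steps equal to
$(\ell^a,i)$, its stabiliser is $\prod\fS_{p_{ia}}$. So the number of simple
modules is at most the number of families of $\ell$-regular partitions $\pi_{ia}$
with $\sum\ell^a|\pi_{ia}|=n$. If $P(t)$ is the generating function of partitions,
these families are counted by
$\prod_{a\ge0}\big(P(t^{\ell^a})/P(t^{\ell^{a+1}})\big)^e=P(t)^e$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:main}${\rm(c)} and of indecomposability]
The automorphism $\sigma$ shifts the labels of the simple modules and of the
unipotent characters in the same way, and it preserves the dominance order. So (c)
follows from Proposition~\ref{p:simple} and Clifford theory.

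Every block of $\fB$ now contains a unipotent character, and such a character does
not vanish on $\eps$. So it suffices to show that $Y:=\eps\fB\eps$ has a local
centre. By \eqref{e:thin}, $Y=\bigoplus_gR_gA_n$ with
$g\in\fS_n\times\langle\sigma^{e/r}\rangle$, where $R_g$ normalises $A_n$ and acts
on it as $g$. In particular $Y\rad A_n\subseteq\rad Y$. Let $z=\sum R_ga_g$ be
central, so that $g^{-1}(a)a_g=a_ga$ for all $a\in A_n$. If $a_g\notin\rad A_n$,
then $\eps_\mu a_g\eps_\mu$ is a unit of $\eps_\mu A_n\eps_\mu=E_1^{\otimes n}$ for
some $\mu$. Then $g$ fixes $\mu$ and acts trivially on $E_1^{\otimes n}$. As
$E_1\ne\cO$, the permutation part of $g$ is trivial, and then $g=1$ because it
fixes $\mu$. So $z\equiv a_1\pmod{\rad Y}$ with $a_1\in Z(A_n)$. The ring $Z(A_n)$
is local, since $T$ is a self-centralising normal $\ell$-subgroup of
$T\rtimes\langle\ze\rangle^n$. Hence $z$ is a unit or lies in $\rad Y$.
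\end{proof}

\section{Cohomology}\label{s:coh}

For a $\fB_n$-module $M$ write $M(\mu):=\eps_\mu M$. Let $\one_{n,i}$ be the
lattice affording $\chi_\bl$ with $\la_{0_i}=(1^n)$. It belongs to the Steinberg
character of $\GL_n(Q)$, so it has rank one and is supported on the thin object of
colour $i$. Decorations act on it by their value at $0$, and $\tR$ acts by $-1$.
Under our bijection the trivial character of the spets lies above $\one_{n,0}$. The
module $k_0$ is induced from $k\one_{n,0}$, and it is simple because $\sigma$
permutes the $\one_{n,i}$ freely. In this section all Ext groups are taken after
reduction modulo $\fm$.

Write $H^*(C,k)=k[\alpha]\otimes\bigwedge(\beta)$ with $\deg\alpha=2$ and
$\deg\beta=1$. For $a\in\ZZ/e$ let $H^{(a)}$ be the span of the $\alpha^b$ and
$\alpha^{b-1}\beta$ with $b\equiv a$. By Example~\ref{ex:one}, restriction to $C$
identifies $\Ext^*(\one_{1,i},\one_{1,j})$ with $H^{(j-i)}$. The exact functor
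$M\mapsto\eps M$ to $A_n$-modules therefore gives maps
$$\rho:\Ext^*_{k\fB_n}(\one_{n,i},\one_{n,j})\longrightarrow
(H^{(j-i)})^{\otimes n}\subseteq H^*(T,k),$$
which are compatible with products and with $\sigma$. Put
$I_n^{(a)}:=((H^{(a)})^{\otimes n})^{\fS_n}$, where $\fS_n$ acts with the usual
signs.

\begin{thm}\label{t:ext}
The map $\rho$ is injective with image $I_n^{(j-i)}$.
\end{thm}

\subsection{Induction and a Gysin sequence}
The tensor product gives a non-unital homomorphism
$\fB_m\otimes\fB_{m'}\to\fB_{m+m'}$. Write $M\odot M'$ for the module induced from
the outer product $M\boxtimes M'$. Grouping the rows of the matrices in
Theorem~\ref{t:basis} gives
$$\fB(\mu\mu',\nu)\cong\bigoplus_{\nu=\nu'+\nu''}
\fB(\mu,\nu')\otimes\fB(\mu',\nu''),$$
where $\mu\mu'$ is the concatenation and $\nu',\nu''$ carry the colours of $\nu$.
The isomorphism is composition with the standard element which shuffles $\nu'$ and
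$\nu''$ together and merges. So the inducing bimodule is projective over
$\fB_m\otimes\fB_{m'}$, and
\begin{equation}\label{e:mackey}
(M\odot M')(\nu)=\bigoplus_{\nu=\nu'+\nu''}M(\nu')\otimes M'(\nu''),
\end{equation}
naturally in $M$ and $M'$. The same holds for right modules. As all the algebras
are symmetric, induction agrees with coinduction, so it commutes with the
$\cO$-duality between left and right lattices.

Let $P_{a,i}$ be the projective $\fB_a$-module belonging to $\Ga_{a,i}$, so that
$P_{a,i}(\nu)=\bigotimes_lE^{ij_l}_{\nu_l}$. For $0\le a\le n$ put
$X_{a,i}:=P_{a,i}\odot\one_{n-a,i}$. Thus $X_{0,i}=\one_{n,i}$ and
$X_{n,i}=P_{n,i}$.

\begin{prop}\label{p:gysin}
There is an exact sequence of $\fB_n$-lattices
$$0\to\one_{n,i+1}\to X_{1,i+1}\to\dots\to X_{n,i+1}\to
X_{n,i}\to\dots\to X_{1,i}\to\one_{n,i}\to0.$$
Its class $c_n\in\Ext^{2n}(\one_{n,i},\one_{n,i+1})$ satisfies
$\rho(c_n)\in k^\times\alpha^{\otimes n}$.
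\end{prop}

\begin{proof}
The module $X_{a,i}$ has a canonical generator $x_a$ at the object $(a,1^{n-a})$
of colour~$i$. Define $\partial:X_{a,i}\to X_{a-1,i}$ by
$\partial x_a:=(\mg\otimes1)x_{a-1}$, where $\mg$ merges the first two steps. This
is well defined, since the last $n-a$ strands act on $x_{a-1}$ through
$\one_{n-a,i}$. We have $\partial^2=0$, since merging two thin strands kills
$\one_{n-a+2,i}$.

Fix $\nu$ and put $E_\nu:=\bigotimes_lE_{\nu_l}$. By \eqref{e:mackey},
$X_{a,i}(\nu)=\bigoplus_JX_J$, where $J$ runs over the sets of $n-a$ steps of $\nu$
of colour $i$, namely those which receive a thin strand, and
$$X_J=\bigotimes_{l\in J}E_{\nu_l-1}\otimes\bigotimes_{l\notin J}E_{\nu_l}^{ij_l}.$$
By Lemma~\ref{l:E}(b) this is the cyclic $E_\nu$-module obtained from
$X_\emptyset$ by factoring out $N$ in the positions $l\in J$.

To compute $\partial$ on a generator of $X_J$, move the merge past the splits by
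Lemma~\ref{l:rel}(d). We get one term for each step $l$ to which the new thin
strand can go, with a unit decoration. The term vanishes if $l\in J$, because two
thin strands are then merged. It vanishes if $j_l\ne i$, because a thin strand then
changes colour. Otherwise it is a generator of $X_{J\cup\{l\}}$. So the complex at
$\nu$ is an anticommuting cube of cyclic modules and surjections. Using the images
of a generator of $X_\emptyset$ as generators, we identify it with the tensor
product of the complexes $E_{\nu_l}\to E_{\nu_l-1}$ for $j_l=i$ and the modules
$E_{\nu_l}^{ij_l}$ for $j_l\ne i$. We obtain an exact sequence
\begin{equation}\label{e:koszul}
0\to P_{n,i}^\circ\to X_{n,i}\to\dots\to X_{1,i}\to\one_{n,i}\to0,
\end{equation}
where $P^\circ_{n,i}(\nu)$ is the tensor product of the $NE_{\nu_l}$ for $j_l=i$
and the $E_{\nu_l}^{ij_l}$ for $j_l\ne i$. This is the pure submodule of $P_{n,i}$
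supported on $\cD_n^\circ$.

The same construction for right modules, followed by $\cO$-duality, gives an exact
sequence
\begin{equation}\label{e:koszul2}
0\to\one_{n,i+1}\to X_{1,i+1}\to\dots\to X_{n,i+1}\to\overline P_{n,i+1}\to0,
\end{equation}
where $\overline P_{n,i+1}$ is the torsion-free quotient of $P_{n,i+1}$ obtained by
restricting to $\cD_n^\circ$. Consider the decoration $\Ga_{n,i}\to\Ga_{n,i+1}$
given by $1$ if $i<e-1$ and by $N$ if $i=e-1$. Composition with it is a map
$P_{n,i+1}\to P_{n,i}$ which factors through an injection of
$\overline P_{n,i+1}$. By the definition of the $E_m^{ij}$ its image is
$P^\circ_{n,i}$. So we can splice \eqref{e:koszul} and \eqref{e:koszul2}.

For $n=1$ the sequence restricts to $0\to k\to kC\to kC\to k\to0$, whose class is a
non-zero multiple of $\alpha$. For general $n$, the $A_n$-module $\eps X_{a,i}$ is
a sum of cyclic modules indexed by the sets $J$. The cube argument then identifies
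the restriction of \eqref{e:koszul} to $A_n$ with the $n$th outer power of
$P_{1,i}\to\one_{1,i}$. Dually, \eqref{e:koszul2} restricts to the $n$th outer
power of $\one_{1,i+1}\to P_{1,i+1}$. The two are spliced along an automorphism of
$\overline P_{1,i+1}^{\boxtimes n}$. This is induced by a unit of
$E_1^{\otimes n}$, which acts on the whole of the second complex. So it only
changes the class by a non-zero scalar, and $\rho(c_n)\in k^\times\alpha^{\otimes n}$.
\end{proof}

\subsection{The Ext-algebra of the trivial module}

\begin{proof}[Proof of Theorem~$\ref{t:ext}$]
Let $p_n^{(a)}$ be the Poincar\'e series of $\Ext^*(\one_{n,i},\one_{n,j})$ for
$a=j-i$. It depends only on $a$, by $\sigma$, and $p_0^{(0)}=1$. The restriction of
$\one_{n,j}$ to $\fB_b\otimes\fB_{n-b}$ is $\one_{b,j}\boxtimes\one_{n-b,j}$. So by
adjunction, for $b\ge1$,
$$\Ext^*(X_{b,i},\one_{n,j})
=\Hom(kP_{b,i},k\one_{b,j})\otimes\Ext^*(\one_{n-b,i},\one_{n-b,j}).$$
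This vanishes unless $b=1$ and $i=j$. The long exact sequences coming from
Proposition~\ref{p:gysin} therefore give, coefficientwise,
\begin{equation}\label{e:rec}
p_n^{(a)}\le t^{2n}p_n^{(a-1)}+(\delta_{a,0}+\delta_{a,1}t^{2n-1})\,p_{n-1}^{(0)}.
\end{equation}

The Poincar\'e series of the $I_n^{(a)}$ satisfy \eqref{e:rec} with equality.
Indeed, as $\ell$ is odd, $I_n^{(a)}$ has a basis of signed orbit sums indexed by
the multisets of $n$ monomials of $H^{(a)}$ in which no monomial of odd degree is
repeated. The multisets containing neither $1$ nor $\beta$ give
$\alpha^{\otimes n}I_n^{(a-1)}$. Those containing $1$ occur for $a=0$, and removing
one copy of $1$ gives the basis of $I_{n-1}^{(0)}$. Those containing $\beta$ but
not $1$ occur for $a=1$, and removing $\beta$ and dividing the other monomials by
$\alpha$ again gives the basis of $I_{n-1}^{(0)}$. By induction on $n$ and on the
degree, $p_n^{(a)}$ is bounded by the Poincar\'e series of $I_n^{(a)}$. It remains
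to show that the image of $\rho$ contains $I_n^{(j-i)}$.

Let $m+m'=n$. By \eqref{e:mackey}, the thin part of $\one_{m,i}\odot\one_{m',i}$
has a basis $\tR_w(1\otimes1)$ indexed by the $(m,m')$-shuffles $w$. Adjunction
gives a map to $\one_{n,i}$ sending $\tR_w(1\otimes1)$ to $(-1)^{l(w)}$. There is
also a map from $\one_{n,i}$, sending the generator to
$\sum_w(-Q)^{-l(w)}\tR_w(1\otimes1)$. To see this, note that every $\tR_p$ acts on
this vector by $-1$, so merges kill it because $\mg\tR=Q\mg$ here.

Given $\kappa\in\Ext^*(\one_{m,i},\one_{m,j})$ and
$\kappa'\in\Ext^*(\one_{m',i},\one_{m',j})$, compose $\kappa\odot\kappa'$ with
these two maps to get a class in $\Ext^*(\one_{n,i},\one_{n,j})$. By
\eqref{e:mackey} and \eqref{e:thin}, the $A_n$-module $\eps(M\odot M')$ is
naturally the sum of the twists of $\eps M\boxtimes\eps M'$ by the shuffles. As
$Q\equiv1\pmod\ell$, the image of our class under $\rho$ is
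$\sum_ww(\rho(\kappa)\otimes\rho(\kappa'))$. So the images of $\rho$ are closed
under the shuffle product.

These images contain $H^{(j-i)}$ for $n=1$. They also contain
$(\alpha^b)^{\otimes m}$ for all $b\equiv j-i$, by taking $b$-fold products of the
classes $c_m$. Every orbit sum in the basis of $I_n^{(j-i)}$ is a shuffle product
of such elements.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:main}${\rm(d)}]
By adjunction, $\Ext^*_{k\fB}(k_0,k_0)$ is the sum of the
$\Ext^*(\one_{n,0},\one_{n,a})$ over the multiples $a$ of $e/r$ in $\ZZ/e$, with
the product defined through $\sigma$. By Theorem~\ref{t:ext}, $\rho$ maps it
isomorphically onto the algebra $\bigoplus_aI_n^{(a)}$. This is $H^*(T,k)^W$,
because the characters of $\langle\ze\rangle^n$ that are trivial on the diagonal
subgroup of $W$ are the $a$th powers of the product of the entries.

Iterating the equality in \eqref{e:rec} $e/r$ times shows that the Poincar\'e
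series of this algebra is
$$\frac{1+t^{2ne/r-1}}{1-t^{2ne/r}}\,p_{n-1}^{(0)}.$$
The case $r=1$ computes $p_{n-1}^{(0)}$ inductively, and the result is
\eqref{e:BM}. So the embedding of $H^*(\cF,k)$ in $H^*(T,k)^W$ is onto.
\end{proof}

\section{The case of finite groups}\label{s:groups}

The two propositions below are not needed for Theorem~\ref{t:main}. They show that
$\fB$ is the expected algebra in two cases where there is a group to compare it
with.

\begin{prop}
If $n<\ell$, then $\fB(W,q)$ is Morita equivalent to $\cO[T\rtimes W]$.
\end{prop}

\begin{proof}
As in the proof of Proposition~\ref{p:simple}, every $\Ga_\mu$ is a summand of a
thin object. So $\fB_n$ is $\sigma$-equivariantly Morita equivalent to
$Y:=\eps\fB_n\eps$. Let $U$ be the group of $\sigma$-fixed elements of
$1+Y\rad A_n$ which centralise $A_n$. It is a pro-$\ell$ group normalised by the
$R_j$, and it contains their squares by \eqref{e:thin} and Lemma~\ref{l:rel}(e).
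So $U$ and the $R_j$ generate an extension of $\fS_n$ by $U$. This splits by the
Schur--Zassenhaus theorem. The resulting map $A_n\rtimes\fS_n\to Y$ is onto by
Nakayama's lemma, hence bijective by comparing ranks.

Thus $Y\cong\cO[T\rtimes G(e,1,n)]$, and by Example~\ref{ex:one} the automorphism
$\sigma^{e/r}$ is the twist by a linear character with kernel $T\rtimes W$. The
skew group algebra is then Morita equivalent to the group algebra of this kernel.
\end{proof}

\begin{prop}
If $e=1$, then $\fB_n$ is Morita equivalent to the principal block of
$\cO\GL_n(q)$.
\end{prop}

\begin{proof}
Put $G_m:=\GL_m(q)$. Its principal block is the union of the Lusztig series indexed
by $\cD_m$, and it has one simple module for each partition of $m$ \cite{FS82}. Let
$\hG_m$ be the component of the Gelfand--Graev module in this block. It is
projective, and $\End(\hG_m)=E_m$ as rings of functions on $\cD_m$
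\cite{He20,LS23}.

Write $\otimes$ for Harish-Chandra induction, formed with the unipotent radical
$U^-$ opposite to the one defining $\hG_m$. Right multiplication by the idempotent
of $U^-$ defines maps $\widehat\spl:\hG_{m+m'}\to\hG_m\otimes\hG_{m'}$, which are
associative. By Rodier's theorem (see \cite[\S2]{DLM92}) only the open double coset
supports homomorphisms between these modules. So $\widehat\spl$ freely generates
the $E_m\otimes E_{m'}$-module of such homomorphisms.

By \cite{JS95}, the monoidal category of $K$-representations of the principal
blocks of all $G_m$ is the tensor product, over $\om\in\hO$, of the categories
$\bigoplus_m\mathcal H_{q_\om}(\fS_m)\text{-mod}$. The same is true of the
subcategory of $\cC$ generated by the $\Ga_m$. This gives a monoidal equivalence
$\Phi$ between them. Using the sign automorphisms of the Hecke algebras, we can
arrange that $\Phi(\Ga_m)\cong K\hG_m$, compatibly with $E_m$. Then $\Phi(\spl)$
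and $\widehat\spl$ differ by a $K^\times$-valued $2$-cocycle on the monoid of
divisors. Both categories are graded by this monoid, so we may twist the monoidal
structure of $\Phi$ by the cocycle and assume $\Phi(\spl)=\widehat\spl$.

By Lemma~\ref{l:rel}(c), the composite of $\Phi(\mg)$ with any integral map
$\hG_{m+m'}\to\hG_m\otimes\hG_{m'}$ is integral. As the group algebra is
symmetric, $\Phi(\mg)$ is integral. For $e=1$ the crossings are generated by
merges, splits and decorations, by Lemma~\ref{l:rel}(d) and induction on the
degree. Hence $\Phi(\fB_n)\subseteq\widehat\fB:=\End(\bigoplus_\mu\hG_\mu)$.

Both orders are symmetric, and their Schur elements $c_\bl$ and $|G_n|/\chi(1)$
agree up to units by the degree formula for Jordan decomposition and
\eqref{e:conj}. So they have the same discriminant and are equal. By
Proposition~\ref{p:simple}, $\widehat\fB$ has as many simple modules as the block.
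Hence $\bigoplus_\mu\hG_\mu$ is a progenerator.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{c:all}$]
The assertions are compatible with direct products of reflection groups and tensor
products of orders. By the classification recalled in \cite[\S2]{KMS}, and as
$\ell$ is very good, we may assume that $(W,\La)$ is rational, or that
$\ell\nmid|W|$, or that $W=G(e,r,n)$.

In the first case take the principal block of the corresponding simply connected
split group over $\FF_q$. Its fusion system, characters, degrees and number of
simple modules are as required by \cite[\S\S3, 4 and 6]{KMS}.

In the second case take $\cO[S\rtimes W]$. Here $\cF$ is the fusion system of
$S\rtimes W$, and $\Irr(B_0)$ is indexed like $\Irr(S\rtimes W)$
\cite[\S\S2--3]{KMS3}. The Schur elements of the Hecke algebras involved are
congruent at $x=q$ to their values at $x=1$, and so are units. Thus every
$(|\GG|/\ga(1))_{x=q}$ is a unit multiple of $|S|$, as are the Schur elements of
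$\cO[S\rtimes W]$.

The third case is Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM90}
A.~A. Beilinson, G.~Lusztig and R.~MacPherson, A geometric setting for the quantum
deformation of $\GL_n$. \emph{Duke Math. J.} {\bf61} (1990), 655--677.

\bibitem{BLO03}
C.~Broto, R.~Levi and B.~Oliver, The homotopy theory of fusion systems.
\emph{J. Amer. Math. Soc.} {\bf16} (2003), 779--856.

\bibitem{BM07}
C.~Broto and J.~M. M\o ller, Chevalley $p$-local finite groups.
\emph{Algebr. Geom. Topol.} {\bf7} (2007), 1809--1919.

\bibitem{BMM99}
M.~Brou\'e, G.~Malle and J.~Michel, Towards spetses I.
\emph{Transform. Groups} {\bf4} (1999), 157--218.

\bibitem{Br24}
J.~Brundan, The $q$-Schur category and polynomial tilting modules for quantum
$\GL_n$. Preprint, 2024.

\bibitem{CCPP}
E.~Chavli, M.~Chlouveraki, G.~Pfeiffer and K.~Psaromiligkos, The BMM symmetrising
trace conjecture holds for all complex reflection groups. arXiv:2611.21912.

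\bibitem{CJ12}
M.~Chlouveraki and N.~Jacon, Schur elements for the Ariki--Koike algebra and
applications. \emph{J. Algebraic Combin.} {\bf35} (2012), 291--311.

\bibitem{dSRS}
B.~de Smit, K.~Rubin and R.~Schoof, Criteria for complete intersections. In:
\emph{Modular Forms and Fermat's Last Theorem}, Springer, 1997, 343--356.

\bibitem{DLM92}
F.~Digne, G.~I. Lehrer and J.~Michel, The characters of the group of rational
points of a reductive group with non-connected centre.
\emph{J. reine angew. Math.} {\bf425} (1992), 155--192.

\bibitem{DJ89}
R.~Dipper and G.~James, The $q$-Schur algebra.
\emph{Proc. London Math. Soc.} {\bf59} (1989), 23--50.

\bibitem{FS82}
P.~Fong and B.~Srinivasan, The blocks of finite general linear and unitary groups.
\emph{Invent. Math.} {\bf69} (1982), 109--153.

\bibitem{GIM00}
M.~Geck, L.~Iancu and G.~Malle, Weights of Markov traces and generic degrees.
\emph{Indag. Math.} {\bf11} (2000), 379--397.

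\bibitem{GH97}
J.~Gruber and G.~Hiss, Decomposition numbers of finite classical groups for linear
primes. \emph{J. reine angew. Math.} {\bf485} (1997), 55--91.

\bibitem{He20}
D.~Helm, Curtis homomorphisms and the integral Bernstein center for $\GL_n$.
\emph{Algebra Number Theory} {\bf14} (2020), 2607--2645.

\bibitem{JS95}
A.~Joyal and R.~Street, The category of representations of the general linear
groups over a finite field. \emph{J. Algebra} {\bf176} (1995), 908--946.

\bibitem{KMS}
R.~Kessar, G.~Malle and J.~Semeraro, Weight conjectures for $\ell$-compact groups
and spetses. arXiv:2008.07213.

\bibitem{KMS2}
R.~Kessar, G.~Malle and J.~Semeraro, The principal block of a $\ZZ_\ell$-spets and
Yokonuma type algebras. arXiv:2106.14499.

\bibitem{KMS3}
R.~Kessar, G.~Malle and J.~Semeraro, Partial character tables for
$\ZZ_\ell$-spetses. arXiv preprint, 2025.

\bibitem{KM18}
A.~Kleshchev and R.~Muth, Generalized Schur algebras. arXiv:1810.02846.

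\bibitem{LM25}
C.-J. Lai and A.~Minets, Schurification of polynomial quantum wreath products.
arXiv:2502.02108.

\bibitem{LS23}
T.-J. Li and J.~Shotton, On endomorphism algebras of Gelfand--Graev
representations II. \emph{Bull. London Math. Soc.} {\bf55} (2023);
arXiv:2205.05601.

\bibitem{Mac}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}. Second edition,
Oxford University Press, 1995.

\bibitem{Ma95}
G.~Malle, Unipotente Grade imprimitiver komplexer Spiegelungsgruppen.
\emph{J. Algebra} {\bf177} (1995), 768--826.

\bibitem{Pu90}
L.~Puig, Alg\`ebres de source de certains blocs des groupes de Chevalley.
\emph{Ast\'erisque} {\bf181--182} (1990), 221--236.

\bibitem{Qu72}
D.~Quillen, On the cohomology and $K$-theory of the general linear groups over a
finite field. \emph{Ann. of Math.} {\bf96} (1972), 552--586.

\bibitem{RS20}
D.~Rosso and A.~Savage, Quantum affine wreath algebras.
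\emph{Doc. Math.} {\bf25} (2020), 425--456.

\bibitem{Tu09}
W.~Turner, Rock blocks. \emph{Mem. Amer. Math. Soc.} {\bf202} (2009), no.~947.

\end{thebibliography}

\end{document}
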